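\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\1}{\mathbf{1}}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\V}{V^2_\Delta}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A dilation argument for the quadratic NLS in 3D]{A dilation argument for the quadratic NLS in 3D at critical regularity}
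\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bejenaru, Borges and Chan proved small data global well-posedness and scattering for the three-dimensional quadratic NLS in $\dot H^{-\frac12}$, using a trilinear restriction estimate obtained by polynomial partitioning. We give a short proof that uses no multilinear restriction theory. The resonant interaction is controlled by Plancherel's theorem for the dilation group and a one-dimensional change of variables.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives an elementary proof of small data scattering for
\begin{equation}\label{QNLS}
(i\partial_t-\Delta)u=c_1u^2+c_2\bar u^2,\qquad u(0)=u_0,
\end{equation}
where $u:\R\times\R^3\to\C$, $c_1,c_2\in\C$, and $u_0$ lies in the scale-invariant space $\dot H^{-\frac12}(\R^3)$.

In four or more dimensions, Strichartz estimates suffice for the critical theory; see Cazenave and Weissler \cite{CW}. In three dimensions they do not. Tao \cite{Tao1} obtained local solutions in $H^s$ for $s>-\frac12$. Global solutions were constructed for small, spatially decaying data by Hayashi and Naumkin \cite{HN} using vector fields, and by Germain, Masmoudi and Shatah \cite{GMS} using space-time resonances. The critical problem was recently solved by Bejenaru, Borges and Chan \cite{BBC}. Their theorem is the following; the space $\dot X^{-\frac12}$ is the one they use, and is recalled in Section \ref{s:RS}.

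\begin{theorem}[{\cite[Theorem 1.3]{BBC}}]\label{main}
There is $\varepsilon>0$ such that the following holds for $\|u_0\|_{\dot H^{-1/2}}\le\varepsilon$.
\begin{enumerate}
\item[(i)] Equation \eqref{QNLS} has a global solution $u\in\dot X^{-\frac12}\subset C(\R;\dot H^{-\frac12})$, and it has no other solution in $\dot X^{-\frac12}$.
\item[(ii)] The map $u_0\mapsto u$ is Lipschitz from $\dot H^{-\frac12}$ to $\dot X^{-\frac12}$.
\item[(iii)] The limits $\lim_{t\to\pm\infty}e^{it\Delta}u(t)$ exist in $\dot H^{-\frac12}$.
\item[(iv)] Let $s>0$. If $u_0\in H^s$ and $\|u_0\|_{\dot H^{-1/2}}$ is small enough, then $u$ is bounded and continuous in $H^s$, and scatters in $H^s$.
\end{enumerate}
\end{theorem}

The difficulty is that $u^2$ has many resonances: waves of frequencies $\xi$ and $\eta$ resonate whenever $\xi\cdot\eta=0$. In \cite{BBC} they are handled with a trilinear restriction estimate below $L^1$ for surfaces with degenerate curvature. That estimate is the subject of a companion paper by Bejenaru and Chan \cite{BC}, which extends \cite{Be1}. Its proof uses wave packets, polynomial partitioning, a localized multilinear restriction theorem and an $\epsilon$-removal lemma. It is then transferred to the resolution space by the method of \cite{Be2}.

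We replace all of this with a direct proof of the following estimate for the Duhamel operator $\D$.

\begin{theorem}\label{res}
Let $k_1\le k_2$, and let $u,v\in\V$ be localized at frequencies $2^{k_1}$ and $2^{k_2}$ respectively. Then
\[
\|\D(uv)\|_{\V}\les 2^{-\frac{k_1}2}\,2^{-\frac{k_2-k_1}{80}}\|u\|_{\V}\|v\|_{\V}.
\]
\end{theorem}

The new point is that the phase $\tau\,\xi\cdot\eta$ depends on the time $\tau$ only through a dilation, so the time integral is diagonalized by the Mellin transform. Apart from textbook Fourier analysis (the Bernstein, Sobolev and Littlewood--Paley inequalities), the only result quoted in the proof of Theorem \ref{main} is the non-endpoint Strichartz estimate for free waves.

The exponent $\frac1{80}$ is smaller than the exponent $\frac12-\epsilon$ of \cite{BBC}, but any positive exponent gives Theorem \ref{main} in full. Our argument uses the exact form of the resonance function, whereas the method of \cite{BBC} is designed for more general geometries.

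Several ingredients are borrowed. The decomposition of $V^2$ functions into step functions is due to Koch and Tataru \cite{KT}; see also \cite[Proposition 2.5]{HHK}. Reaching $V^2$ through a gain in the number of steps is a device of \cite{HHK,CH}. Decomposing a wave into plane waves, one for each direction, goes back to Tataru \cite{Ta}, and directional bilinear estimates for the Schr\"odinger equation were developed by Planchon and Vega \cite{PV}. The Mellin transform has long been used in linear scattering theory \cite{Pe}. The non-resonant terms are treated by the usual modulation argument, as in \cite{BBC}.

The other main result of \cite{BBC} is a transference theorem for the trilinear restriction estimate. We do not need it, but the appendix gives a short proof of it, with the modulation cutoffs removed.

\subsection{Notation}
We write $A\les B$ for $A\le CB$ with a constant $C$ independent of the functions and scales involved, and $\la x\ra=(1+|x|^2)^{1/2}$. The letter $c$ denotes normalization constants. We abbreviate $L^q_tL^r_x(\R\times\R^3)$ to $L^qL^r$, and $\|\cdot\|_2$ is the norm of $L^2(\R^3)$.

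Our Fourier transform is $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. The propagator $S(t)=e^{-it\Delta}$ has symbol $e^{it|\xi|^2}$. A function is \emph{localized at frequency $2^k$} if its spatial Fourier transform is supported in $\{2^{k-1}\le|\xi|\le2^{k+1}\}$, and $P_k$, $k\in\Z$, are the corresponding Littlewood--Paley projections. Unless stated otherwise, time intervals have the form $[a,b)$ or $(-\infty,b)$, with $b\le\infty$.

We fix a real, even Schwartz function $\phi$ on $\R$ with
\[
\operatorname{supp}\hat\phi\subset[-1,1],\qquad \phi(0)=\int\phi=1,
\]
and set $\phi_L(t)=L^{-1}\phi(t/L)$.

\subsection{AI declaration}
The argument and the text of this paper were produced by an AI system.

\section{Outline of the strategy}

This section is motivation only and is not used in the proofs.

Suppose first that $u,v$ are free waves. Squaring the $L^2$ norm of the Duhamel integral gives a double integral in time of
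\begin{equation}\label{kernel}
\big\la S(\tau)(uv)(t-\tau),\,(uv)(t)\big\ra .
\end{equation}
The range $|\tau|\les L$ contributes at most $L\|uv\|_{L^2L^2}^2$, so the issue is large $\tau$. At a point $x$, the first entry of \eqref{kernel} is a constant multiple of
\[
\iint e^{2i\tau\xi\cdot\eta}a(\xi)b(\eta)\,d\xi\, d\eta,
\qquad a=e^{ix\cdot\xi}\hat u(t,\xi),\quad b=e^{ix\cdot\eta}\hat v(t,\eta).
\]
This is $|\tau|^{-3/2}$ times the pairing of $a$ with an $L^2$-normalized dilate of the Fourier transform of $b$. Integration over $|\tau|\gtrsim L$ has two effects. It produces a factor $L^{-1/2}$, and it averages over dilations, which replaces $a$ and $b$ by their integrals along rays.

The integral of $a$ along the ray in direction $\omega$ is a one-dimensional Schr\"odinger wave in the variables $(t,x\cdot\omega)$. We multiply it by the factor $v$ from the \emph{second} entry of \eqref{kernel}. In the same way we multiply the plane waves coming from $b$ by $u$. Both products lie in $L^2L^2$, because of the resonance condition: the plane wave travels along $\omega$, and its partner travels almost perpendicularly to $\omega$.

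A function in $\V$ is a sum of piecewise free waves with $N$ steps of size $N^{-1/2}$, for $N=4,16,\dots$. For these, the range $|\tau|\les L$ gains a power of $N$ by Strichartz estimates, while the range $|\tau|\gtrsim L$ gains $L^{-1/2}$ and loses only a tiny power of $N$. Taking $L$ to be a small power of $N$ makes the sum over $N$ converge.

\section{The resolution space}\label{s:RS}

\subsection{Definitions}
The \emph{profile} of $u:\R\to L^2(\R^3)$ is $f(t)=S(-t)u(t)$. The space $\V$ consists of the right-continuous $u$ for which
\[
\|u\|_{\V}=\sup_t\|f(t)\|_2+\sup_{t_0<\dots<t_n}\Big(\sum_j\|f(t_j)-f(t_{j-1})\|_2^2\Big)^{\frac12}
\]
is finite. The second term is the \emph{$2$-variation} of $f$. Its finiteness implies that $f(\pm\infty)$ exist. We set
\[
\|u\|_{\dot X^s}^2=\sum_{k\in\Z}2^{2sk}\|P_ku\|_{\V}^2,
\]
and let $\dot X^{-\frac12}$ be the Banach space of $u\in C(\R;\dot H^{-\frac12})$ with $\|u\|_{\dot X^{-1/2}}<\infty$. Note that $\|S(t)u_0\|_{\dot X^s}\approx\|u_0\|_{\dot H^s}$.

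For $G\in L^1_{\rm loc}L^2$ and a bounded interval $J$, define
\begin{gather*}
\D G(t)=\int_0^tS(t-t')G(t')\,dt',\qquad B_J(G)=\int_JS(-t)G(t)\,dt,\\
\|G\|_Y=\sup_{\cJ}\Big(\sum_{J\in\cJ}\|B_J(G)\|_2^2\Big)^{\frac12},
\end{gather*}
where $\cJ$ runs over finite families of disjoint bounded intervals. Clearly
\[
\|\D G\|_{\V}\le2\|G\|_Y\le2\|G\|_{L^1L^2}.
\]
By duality in $\ell^2L^2$, $\|G\|_Y$ is the supremum of $|\int G\bar w\,dx\,dt|$ over all \emph{test functions}
\[
w=\sum_{J\in\cJ}\1_J(t)S(t)h_J,\qquad \sum_J\|h_J\|_2^2\le1 .
\]
Every test function satisfies $\|w\|_{\V}\les1$.

\subsection{Atoms}

\begin{definition}
An \emph{$N$-atom} is a function $\sum_I\1_I(t)S(t)f_I$, where the intervals $I$, called its \emph{steps}, partition $\R$, there are at most $N$ of them, and $\|f_I\|_2\le N^{-1/2}$ for each $I$.
\end{definition}

\begin{lemma}\label{atoms}
Every $u\in\V$ can be written as $u=6\|u\|_{\V}\sum_{n\ge1}u_n$, where $u_n$ is a $4^n$-atom and the series converges in $L^\infty L^2$. If $\hat u(t)$ is supported in a fixed set for all $t$, then so is $\hat u_n(t)$.
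\end{lemma}

\begin{proof}
Let $\|u\|_{\V}=1$, with profile $f$. For $n\ge0$ put $t_0=-\infty$ and
\[
t_{j+1}=\inf\{t>t_j:\|f(t)-f(t_j)\|_2>2^{-n}\}.
\]
By right-continuity, each finite $t_{j+1}$ satisfies $t_{j+1}>t_j$ and $\|f(t_{j+1})-f(t_j)\|_2\ge2^{-n}$. So there are at most $4^n$ finite stopping times. Let $f^{(n)}=f(t_j)$ between $t_j$ and $t_{j+1}$, and let $f^{(-1)}=0$. Then $\sup_t\|f-f^{(n)}\|_2\le2^{-n}$. Hence $f^{(n)}-f^{(n-1)}$ has at most $4^{n+1}$ steps and size at most $6\cdot2^{-(n+1)}$. We take it to be the profile of $6u_{n+1}$.
\end{proof}

We use the Strichartz estimate $\|S(t)f\|_{L^qL^r}\les\|f\|_2$ for $(q,r)=(4,3)$ and $(q,r)=(\frac83,4)$; see \cite[Theorem 2.3]{Tao2}. Summing $q$-th powers over the steps, and then using Lemma \ref{atoms}, gives
\begin{equation}\label{Str}
\|u\|_{L^qL^r}\les N^{\frac1q-\frac12}\ \text{ for $N$-atoms},\qquad
\|u\|_{L^qL^r}\les\|u\|_{\V}\ \text{ in general}.
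\end{equation}

\subsection{Bilinear estimates}

\begin{lemma}\label{plane}
Let $\omega\in\Sp$, let $\varphi\in L^2(\R)$ have compact support, and set
\[
F(t,x)=\int e^{i(r\,x\cdot\omega+r^2t)}\varphi(r)\,dr .
\]
If $|r-\eta\cdot\omega|\ge d>0$ for all $r\in\operatorname{supp}\varphi$ and $\eta\in\operatorname{supp}\hat g$, then
\[
\|F\cdot S(t)g\|_{L^2L^2}\les d^{-\frac12}\|\varphi\|_{L^2(\R)}\|g\|_2 .
\]
\end{lemma}

\begin{proof}
The product is a superposition of exponentials with space-time frequency $(r\omega+\eta,\,r^2+|\eta|^2)$ and density $c\,\varphi(r)\hat g(\eta)$. The map from $(r,\eta)$ to this frequency is injective on each of the sets $\{r>\eta\cdot\omega\}$ and $\{r<\eta\cdot\omega\}$, and has Jacobian $2|r-\eta\cdot\omega|\ge 2d$. Change variables and apply Plancherel's theorem in $\R^4$.
\end{proof}

\begin{lemma}\label{local}
Let $u$ be an $N_1$-atom localized at frequency $1$, and $v$ an $N_2$-atom localized at frequency $M\ge1$. Put $N=\max(N_1,N_2)$ and $\theta=(NM)^{-1/10}$. If $\ell\ge1$ and $E\subset\R$ has measure $|E|\le2N\ell$, then
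\[
\|uv\|_{L^2L^2}\les\theta,\qquad \|\1_Euv\|_Y\les\ell^{\frac12}\theta .
\]
\end{lemma}

\begin{proof}
We first prove two bounds that gain in $N$. By Bernstein's inequality and \eqref{Str},
\begin{equation}\label{gainN1}
\|uv\|_{L^2L^2}\le\|u\|_{L^4L^6}\|v\|_{L^4L^3}\les N^{-\frac14}.
\end{equation}
Next, pair $\1_Euv$ with a test function. Put the $N$-atom in $L^4(E;L^2)$ and the other two factors in $L^{8/3}L^4$. This gives
\begin{equation}\label{gainN2}
\|\1_Euv\|_Y\les|E|^{\frac14}N^{-\frac12}\les\ell^{\frac12}N^{-\frac14}.
\end{equation}

For the gain in $M$ we recall Bourgain's estimate \cite{Bo}
\[
\|S(t)f\cdot S(t)g\|_{L^2L^2}\les M^{-\frac12}\|f\|_2\|g\|_2,
\]
for $f,g$ localized at frequencies $1$ and $M$. For $M\le16$ it follows as in \eqref{gainN1}. For $M>16$, after splitting $g$ into three pieces we may assume $|\eta_1|\ge M/4$ on the support of $\hat g$. Freeze the variables $(\xi_2,\xi_3)$ of $\hat f$, apply Lemma \ref{plane} with $\omega=e_1$ and $d=M/8$, and integrate over the bounded range of $(\xi_2,\xi_3)$.

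Summing the square of Bourgain's estimate over all pairs of steps yields
\begin{equation}\label{gainM}
\|uv\|_{L^2L^2}\les M^{-\frac12},\qquad
\|\1_Euv\|_Y\le|E|^{\frac12}\|uv\|_{L^2L^2}\les\ell^{\frac12}N^{\frac12}M^{-\frac12}.
\end{equation}
Now take geometric means, with weight $\frac45$ on \eqref{gainN1} or \eqref{gainN2} and weight $\frac15$ on \eqref{gainM}.
\end{proof}

\section{Resonance analysis}\label{s:RA}

The resonance functions of $uv$ and $\bar u\bar v$ are
\[
\Phi=|\xi+\eta|^2-|\xi|^2-|\eta|^2=2\xi\cdot\eta,\qquad
\Psi=|\xi+\eta|^2+|\xi|^2+|\eta|^2 .
\]
If $|\eta|\ge2^{k_2-1}$, then
\begin{equation}\label{nonres}
\Psi\ge2^{2k_2-3}\ \text{ always},\qquad
|\Phi|\ge2^{2k_2-3}\ \text{ whenever }|\xi+\eta|\le2^{k_2-5}.
\end{equation}
Thus $\bar u\bar v$ and the low frequency part of $uv$ are non-resonant.

Near the resonant set we need one geometric fact. For $\xi\ne0$ write $\omega_\xi=\xi/|\xi|$.

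\begin{lemma}\label{geom}
Suppose that $\xi+\eta=\xi'+\eta'$, $|\xi|,|\eta|\ge\frac12$, $|\xi-\xi'|\le\frac18$ and $|\xi\cdot\eta|\le\frac1{16}$. Then
\[
|\eta'\cdot\omega_\xi|\le\tfrac14,\qquad |\xi'\cdot\omega_\eta|\le\tfrac14 .
\]
\end{lemma}

\begin{proof}
We have $|\eta\cdot\omega_\xi|\le\frac18$, $|\xi\cdot\omega_\eta|\le\frac18$ and $|\eta-\eta'|=|\xi-\xi'|\le\frac18$.
\end{proof}

\section{The main bilinear estimate}

\begin{proposition}\label{bil}
Let $s\ge-\frac12$ and $k_1\le k_2$. Let $u,v\in\V$ be localized at frequencies $2^{k_1}$ and $2^{k_2}$, and let $G$ be $uv$ or $\bar u\bar v$. Then
\[
\|\D G\|_{\dot X^s}\le C_s\,2^{-\frac{k_2-k_1}{80}}\cdot2^{-\frac{k_1}2}\|u\|_{\V}\cdot2^{sk_2}\|v\|_{\V},
\]
where $C_s$ is locally bounded in $s$.
\end{proposition}

We first deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
For $u,v\in\dot X^{-\frac12}$ define
\[
\cB(u,v)=-i\sum_{k_1,k_2\in\Z}\D\big(c_1P_{k_1}u\,P_{k_2}v+c_2\overline{P_{k_1}u\,P_{k_2}v}\big).
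\]
By Proposition \ref{bil} and Schur's test, the series converges absolutely in $\dot X^{-\frac12}$, and for $s\ge-\frac12$
\begin{equation}\label{B}
\|\cB(u,v)\|_{\dot X^s}\les C_s\big(\|u\|_{\dot X^{-1/2}}\|v\|_{\dot X^s}+\|u\|_{\dot X^s}\|v\|_{\dot X^{-1/2}}\big).
\end{equation}
As usual at negative regularity, a solution of \eqref{QNLS} means a solution of
\[
u=S(t)u_0+\cB(u,u).
\]
For $u\in C(\R;L^2)$ this is the ordinary Duhamel formula.

\emph{Existence and scattering.} By \eqref{B} with $s=-\frac12$, the right-hand side is a contraction on a ball of radius $C\varepsilon$ in $\dot X^{-\frac12}$. This gives a solution $u$, with Lipschitz dependence on $u_0$. The profile of each $P_ku$ has limits at $\pm\infty$, so (iii) follows by dominated convergence in $k$.

\emph{Regularity.} By \eqref{B}, the Picard iterates satisfy
\[
\|u^{(n+1)}\|_{\dot X^s}\le C\|u_0\|_{\dot H^s}+CC_s\|u_0\|_{\dot H^{-1/2}}\|u^{(n)}\|_{\dot X^s}.
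\]
If $CC_s\|u_0\|_{\dot H^{-1/2}}\le\frac12$, they stay bounded, and Fatou's lemma gives $\|u\|_{\dot X^s}\les\|u_0\|_{\dot H^s}$. Since $\dot H^{-\frac12}\cap\dot H^s\subset H^s$, dominated convergence in $k$ gives (iv).

\emph{Uniqueness.} We use a standard fact: if $f$ is continuous with finite $2$-variation, then its $2$-variation on $[t_0-\delta,t_0+\delta]$ tends to $0$ with $\delta$. To see this, suppose that the variation on $[t_0,t_0+\delta]$ exceeds some $\rho>0$ for every $\delta$. By continuity, the variation on $[t_0+\delta',t_0+\delta]$ also exceeds $\rho$ for some $\delta'>0$. Repeating with $\delta'$ in place of $\delta$ produces infinitely many non-overlapping intervals with variation above $\rho$, which is impossible. The left side of $t_0$ is treated in the same way.

Now let $z\in\dot X^{-\frac12}$ be any solution, and suppose $z(t_0)=u(t_0)$. Let $z_\delta$ and $u_\delta$ agree with $z$ and $u$ on $[t_0-\delta,t_0+\delta]$, and continue them as free waves outside this interval. The fact above and dominated convergence in $k$ show that, for small $\delta$,
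\[
\|z_\delta\|_{\dot X^{-1/2}}+\|u_\delta\|_{\dot X^{-1/2}}\les\varepsilon .
\]
On the interval we have $z-u=y(t)-S(t-t_0)y(t_0)$, where $y=\cB(z_\delta,z_\delta)-\cB(u_\delta,u_\delta)$. So \eqref{B} gives
\[
\|z_\delta-u_\delta\|_{\dot X^{-1/2}}\les\varepsilon\|z_\delta-u_\delta\|_{\dot X^{-1/2}},
\]
and $z=u$ near $t_0$. The set $\{t:z(t)=u(t)\}$ is open, closed and contains $0$, so it is $\R$.
\end{proof}

\begin{remark}
The conclusion $u\in C(\R;H^s)$ holds under a smallness condition independent of $s$. Indeed, $C_s$ is bounded for $s\le2$. For $s>2$ we thus know that $u$ is bounded in $H^2\subset L^\infty$. The classical local theory in $H^s$, the inequality $\|u^2\|_{H^s}\les_s\|u\|_{L^\infty}\|u\|_{H^s}$ and Gr\"onwall's lemma then apply.
\end{remark}

\subsection{The non-resonant terms}

\begin{lemma}\label{easy}
For $u,v$ as in Proposition \ref{bil},
\[
\sum_{k<k_2-5}2^{-k}\|P_k(uv)\|_Y^2+\sum_{k\in\Z}2^{-k}\|P_k(\bar u\bar v)\|_Y^2\les2^{-2k_2}\|u\|_{\V}^2\|v\|_{\V}^2 .
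\]
\end{lemma}

\begin{proof}
Normalize $\|u\|_{\V}=\|v\|_{\V}=1$. Let $\Lambda(u,v,w)$ be $\int uv\bar w\,dx\,dt$ for the first sum and $\int\bar u\bar v\bar w\,dx\,dt$ for the second. By duality it suffices to show $|\Lambda(u,v,w)|\les2^{-k_2}$ when $w=\sum_kP_kw_k$ is a finite sum over the relevant $k$, each $w_k$ is a multiple of a test function, and $\sum_k2^k\|w_k\|_{\V}^2\les1$.

Let $Q$ convolve the profile in time with $\phi_L$, where $L=2^{5-2k_2}$. This operator is bounded on $\V$. If $z\in\V$ has profile $f$, then
\[
\int_\R\|f(t)-f(t-h)\|_2^2\,dt=\int_0^{|h|}\sum_{j\in\Z}\|f(t+jh)-f(t+jh-h)\|_2^2\,dt\le|h|\,\|z\|_{\V}^2 .
\]
Therefore $\|z-Qz\|_{L^2L^2}\les2^{-k_2}\|z\|_{\V}$. The profiles of $Qu,Qv,Qw$ have time frequencies in $[-1/L,1/L]$, and $3/L<2^{2k_2-3}$. So \eqref{nonres} gives $\Lambda(Qu,Qv,Qw)=0$, and
\[
\Lambda(u,v,w)=\Lambda(u-Qu,v,w)+\Lambda(Qu,v-Qv,w)+\Lambda(Qu,Qv,w-Qw).
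\]
The Littlewood--Paley, Bernstein and Sobolev inequalities, together with \eqref{Str}, give
\begin{gather*}
\|w\|_{L^4L^6}^2\les\sum_k2^k\|P_kw_k\|_{L^4L^3}^2\les1,\\
\|w-Qw\|_{L^2L^3}\les\|w-Qw\|_{L^2\dot H^{1/2}}\les2^{-k_2}.
\end{gather*}
Estimate the first two terms in $L^2L^2\cdot L^4L^3\cdot L^4L^6$, and the third in $L^4L^3\cdot L^4L^3\cdot L^2L^3$. Each is $O(2^{-k_2})$.
\end{proof}

\subsection{Proof of Proposition \ref{bil}}
Since $P_kG=0$ for $k>k_2+3$, it is enough to treat $s=-\frac12$. As $2^{-k_2}=2^{-\frac{k_2-k_1}2}2^{-\frac{k_1+k_2}2}$, Lemma \ref{easy} covers everything except $P_k(uv)$ with $k_2-5\le k\le k_2+3$. These nine terms are bounded by Theorem \ref{res}, which we prove next. \qed

\section{The dilation estimate and the proof of Theorem \ref{res}}

By scaling we may assume $k_1=0$, and we put $M=2^{k_2}\ge1$. Using sharp Fourier cutoffs, split $u$ into $O(1)$ pieces, each with Fourier support in a set of diameter at most $\frac18$. Then expand both factors by Lemma \ref{atoms}. Since $\sum_{n_1,n_2}4^{-\max(n_1,n_2)/80}<\infty$, Theorem \ref{res} reduces to the following statement.

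\begin{proposition}\label{key}
Let $u,v,N,\theta$ be as in Lemma \ref{local}. Assume that $\hat u(t)$ is supported, for all $t$, in one set of diameter at most $\frac18$. Then
\[
\|uv\|_Y\les\theta^{\frac18}=(NM)^{-\frac1{80}} .
\]
\end{proposition}

\subsection{The dilation estimate}
Fix $\gamma=\frac1{40}$. For $a\in L^2(\R^3)$ define the radial Mellin transform and a weighted norm by
\[
\M a(\nu,\omega)=\int_0^\infty a(r\omega)\,r^{\frac12+i\nu}\,dr,\qquad
\|a\|_*^2=\int_\R\la\nu\ra^{-1-\gamma}\|\M a(\nu)\|_{L^2(\Sp)}^2\,d\nu .
\]
Thus $\M a$ is a Fourier transform of $r^{3/2}a(r\omega)$ in the variable $\log r$, and $(2\pi)^{-1/2}\M$ is unitary from $L^2(\R^3)$ to $L^2(\R\times\Sp)$.

\begin{lemma}\label{dil}
Let $A$ be a bounded interval, $t\in\R$, $L>0$, and
\begin{equation}\label{m}
m(\tau)=(\1_A*\phi_L)(t-\tau)\,\big(1-\phi(\tau/L)\big).
\end{equation}
Then, for all $a,b\in L^1\cap L^2(\R^3)$,
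\[
\Big|\iint\hat m(-2\xi\cdot\eta)\,a(\xi)b(\eta)\,d\xi\,d\eta\Big|
\les L^{-\frac12}\Big\la\frac{\dist(t,A)}L\Big\ra^{-\frac12+\gamma}\|a\|_*\|b\|_* .
\]
\end{lemma}

\begin{proof}
Consider the unitary operators
\[
b^\sharp(\xi)=\pi^{-\frac32}\int e^{2i\xi\cdot\eta}b(\eta)\,d\eta,\qquad
D_\tau b(\xi)=\tau^{\frac32}b(\tau\xi)\quad(\tau>0).
\]
They satisfy $\M D_\tau=\tau^{-i\nu}\M$ and $(D_\tau b)^\sharp=D_{1/\tau}b^\sharp$. The identity $\la D_\tau b,b\ra=\la D_{1/\tau}b^\sharp,b^\sharp\ra$ therefore reads
\[
\int\tau^{-i\nu}\|\M b(\nu)\|_{L^2(\Sp)}^2\,d\nu=\int\tau^{i\nu}\|\M b^\sharp(\nu)\|_{L^2(\Sp)}^2\,d\nu
\qquad\text{for all }\tau>0 .
\]
By uniqueness of Fourier transforms, $\|\M b^\sharp(-\nu)\|_{L^2(\Sp)}=\|\M b(\nu)\|_{L^2(\Sp)}$ for almost every $\nu$. Parseval's formula now gives, for $\tau>0$,
\begin{equation}\label{diag}
\iint e^{2i\tau\xi\cdot\eta}a(\xi)b(\eta)\,d\xi\,d\eta
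=\pi^{\frac32}\tau^{-\frac32}\int a\,D_\tau b^\sharp\,d\xi
=c\int\tau^{-\frac32+i\nu}p(\nu)\,d\nu,
\end{equation}
where
\[
p(\nu)=\int_{\Sp}\M a(\nu,\omega)\,\M b^\sharp(-\nu,\omega)\,d\omega,\qquad
|p(\nu)|\le\|\M a(\nu)\|_{L^2(\Sp)}\|\M b(\nu)\|_{L^2(\Sp)} .
\]
For $\tau<0$ the same holds with $|\tau|$ and $b(-\,\cdot)$ in place of $\tau$ and $b$. This reflection does not change $\|\M b(\nu)\|_{L^2(\Sp)}$.

We integrate \eqref{diag} against $m(\tau)$. Fubini's theorem applies because $p\in L^1$ and $m$ is a Schwartz function with $m(0)=0$. By Cauchy--Schwarz in $\nu$, it remains to show
\begin{equation}\label{mell}
\Big|\int_0^\infty m(\pm\tau)\,\tau^{-\frac32+i\nu}\,d\tau\Big|
\les L^{-\frac12}d^{-\frac12+\gamma}\la\nu\ra^{-1-\gamma},
\qquad d=\Big\la\frac{\dist(t,A)}L\Big\ra .
\end{equation}

Rescale to $L=1$. One integration by parts bounds the left side of \eqref{mell} by
\[
C\la\nu\ra^{-1}\Big|\int_0^\infty m'(\pm\tau)\,\tau^{-\frac12+i\nu}\,d\tau\Big| .
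\]
If $A=[a_1,a_2)$, then
\[
m'(\tau)=\big(\phi(t-a_2-\tau)-\phi(t-a_1-\tau)\big)\big(1-\phi(\tau)\big)-(\1_A*\phi)(t-\tau)\,\phi'(\tau).
\]
This is a sum of three functions $\chi$, each satisfying
\[
|\chi(\tau)|+|\chi'(\tau)|\les\la\tau-\tau_0\ra^{-10}\quad\text{for some $\tau_0$ with }\la\tau_0\ra\ge d .
\]
For the first two, take $\tau_0=t-a_2$ and $\tau_0=t-a_1$. The third and its derivative are $O(d^{-10}\la\tau\ra^{-10})$, so we may take $\tau_0=d$. Estimating directly, or after a second integration by parts, we get
\[
\Big|\int_0^\infty\chi(\pm\tau)\,\tau^{-\frac12+i\nu}\,d\tau\Big|
\les\min\big(\la\tau_0\ra^{-\frac12},\ \la\tau_0\ra^{\frac12}\la\nu\ra^{-1}\big)
\le d^{-\frac12+\gamma}\la\nu\ra^{-\gamma}.
\]
This proves \eqref{mell}.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Set $L=16/\theta\ge16$. Fix a finite family $\cJ$ of disjoint bounded intervals, and let
\[
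\Sigma^2=\sum_{J\in\cJ}\|B_J(uv)\|_2^2<\infty .
\]
We must show $\Sigma\les\theta^{1/8}$. Let $\cI$ be the common refinement of the steps of $u$ and $v$; it has at most $2N$ elements. On $I\in\cI$ the atoms coincide with free waves $u_I=S(t)f_I$ and $v_I=S(t)g_I$, which we regard as defined for all time.

\medskip
\noindent\textbf{Step 1: smoothing the time cutoffs.}
For an interval $I$, let $I^*$ be obtained by rounding both endpoints down to $L\Z\cup\{\pm\infty\}$, and let $I^h=I^*+h$. These operations preserve the order of endpoints. So they send disjoint families to disjoint families and partitions to partitions, possibly with some empty members. In particular
\[
u^h=\sum_{I\in\cI}\1_{I^h}u_I,\qquad v^h=\sum_{I\in\cI}\1_{I^h}v_I
\]
are again an $N_1$-atom and an $N_2$-atom. Define
\begin{equation}\label{tB}
\tilde B_J=\int\phi_L(h)\,B_{J^h}(u^hv^h)\,dh
=\sum_{I\in\cI}\int(\1_{I^*\cap J^*}*\phi_L)(t)\,S(-t)(u_Iv_I)(t)\,dt .
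\end{equation}
We claim that
\begin{equation}\label{err}
\Big(\sum_J\|B_J(uv)-\tilde B_J\|_2^2\Big)^{\frac12}\les L^{\frac12}\theta .
\end{equation}

Fix $h$. Every endpoint moves by at most $\ell=L+|h|$. Hence the symmetric difference $J\triangle J^h$ has measure at most $2\ell$, and each time lies in at most two of these sets. By Cauchy--Schwarz and Lemma \ref{local},
\[
\sum_J\|B_J(uv)-B_{J^h}(uv)\|_2^2\le4\ell\,\|uv\|_{L^2L^2}^2\les\ell\theta^2 .
\]
Also, $uv=u^hv^h$ outside a set of times $E$ with $|E|\le2N\ell$. So Lemma \ref{local} gives
\[
\Big(\sum_J\|B_{J^h}(uv-u^hv^h)\|_2^2\Big)^{\frac12}\le\|\1_Euv\|_Y+\|\1_Eu^hv^h\|_Y\les\ell^{\frac12}\theta .
\]
Integrating these two bounds against $|\phi_L(h)|$ proves \eqref{err}. Consequently
\begin{equation}\label{split}
\Sigma^2\les L^{\frac12}\theta\,\Sigma+|Z|,\qquad Z=\sum_J\big\la\tilde B_J,B_J(uv)\big\ra .
\end{equation}

By \eqref{tB},
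\[
Z=\sum_J\sum_I\int_J\int_\R(\1_{I^*\cap J^*}*\phi_L)(t-\tau)\,\big\la S(\tau)(u_Iv_I)(t-\tau),(uv)(t)\big\ra\,d\tau\,dt .
\]
We write $Z=Z_{\rm near}+Z_{\rm far}$ by inserting the factors $\phi(\tau/L)$ and $1-\phi(\tau/L)$.

\medskip
\noindent\textbf{Step 2: nearby times.}
Write the sum over $I$ as an average over $h$ again, as in \eqref{tB}. Young's inequality and Lemma \ref{local} give
\begin{equation}\label{near}
|Z_{\rm near}|\le\iiint|\phi_L(h)|\,|\phi(\tau/L)|\,\|(u^hv^h)(t-\tau)\|_2\,\|(uv)(t)\|_2\,d\tau\,dt\,dh\les L\theta^2 .
\end{equation}

\medskip
\noindent\textbf{Step 3: distant times.}
Fix $I\in\cI$ and $t\in J\in\cJ$, and let $m$ be given by \eqref{m} with $A=I^*\cap J^*$. Since $\Phi=2\xi\cdot\eta$, the corresponding $\tau$-integral in $Z_{\rm far}$ is
\[
\Gamma_I(t)=c\iint\hat m(-2\xi\cdot\eta)\,\hat u_I(t,\xi)\,\hat v_I(t,\eta)
\Big[\int\overline{\hat u(t,\xi')\,\hat v(t,\xi+\eta-\xi')}\,d\xi'\Big]d\xi\,d\eta .
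\]
We set $\Gamma_I(t)=0$ if $t$ lies in no $J$, so that $Z_{\rm far}=\sum_I\int\Gamma_I\,dt$.

The function $\hat m$ is supported in $[-2/L,2/L]$. Hence $|\xi\cdot\eta|\le\frac1{16}$ on the support of the integrand. There we also have $|\xi|,|\eta|\ge\frac12$ and $|\xi-\xi'|\le\frac18$. Let $\Pi_\omega$ be the Fourier projection to the slab $\{\zeta:|\zeta\cdot\omega|\le\frac14\}$. By Lemma \ref{geom}, inside the bracket we may replace $u$ by $\Pi_{\omega_\eta}u$ and $v$ by $\Pi_{\omega_\xi}v$. The bracket then equals
\[
c\int e^{ix\cdot(\xi+\eta)}\,\overline{\Pi_{\omega_\eta}u(t,x)\ \Pi_{\omega_\xi}v(t,x)}\,dx .
\]
This integral converges absolutely, uniformly in $\xi$ and $\eta$. So we may change the order of integration to get
\[
\Gamma_I(t)=c\int\Big[\iint\hat m(-2\xi\cdot\eta)\,a_{I,t,x}(\xi)\,b_{I,t,x}(\eta)\,d\xi\,d\eta\Big]dx,
\]
where
\[
a_{I,t,x}(\xi)=e^{ix\cdot\xi}\hat u_I(t,\xi)\,\overline{\Pi_{\omega_\xi}v(t,x)},\qquad
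b_{I,t,x}(\eta)=e^{ix\cdot\eta}\hat v_I(t,\eta)\,\overline{\Pi_{\omega_\eta}u(t,x)} .
\]
These functions lie in $L^1\cap L^2$ by Bernstein's inequality. Lemma \ref{dil} and Cauchy--Schwarz in $x$ give
\begin{equation}\label{Gam}
|\Gamma_I(t)|\les\kappa_I(t)\,\alpha_I(t)\,\beta_I(t),
\end{equation}
where
\[
\alpha_I(t)^2=\int\|a_{I,t,x}\|_*^2\,dx,\qquad
\beta_I(t)^2=\int\|b_{I,t,x}\|_*^2\,dx,\qquad
\kappa_I(t)=L^{-\frac12}\Big\la\frac{\dist(t,I^*)}L\Big\ra^{-\frac12+\gamma},
\]
and $\kappa_I=0$ if $I^*$ is empty. None of these quantities depends on $\cJ$.

The factor $\Pi_{\omega_\xi}v(t,x)$ is constant as $\xi$ moves along a ray. Therefore
\[
\M a_{I,t,x}(\nu,\omega)=\overline{\Pi_\omega v(t,x)}\int_{1/2}^\infty e^{i(r\,x\cdot\omega+r^2t)}\,r^{\frac12+i\nu}\hat f_I(r\omega)\,dr .
\]
Let $K$ be any interval on which $v$ equals a free wave $S(t)g_K$. Since $r\ge\frac12$, Lemma \ref{plane} applies with $d=\frac14$ and gives, uniformly in $\nu$,
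\[
\int_{\Sp}\int_K\int_{\R^3}|\M a_{I,t,x}(\nu,\omega)|^2\,dx\,dt\,d\omega
\les\|g_K\|_2^2\int_{\Sp}\int_{1/2}^\infty r|\hat f_I(r\omega)|^2\,dr\,d\omega
\les\|f_I\|_2^2\|g_K\|_2^2 .
\]
The weight $\la\nu\ra^{-1-\gamma}$ is integrable, and the same argument applies to $b_{I,t,x}$. Thus
\begin{equation}\label{ab}
\int_K\alpha_I^2\,dt\les\|f_I\|_2^2\|g_K\|_2^2,\qquad
\int_K\beta_I^2\,dt\les\|g_I\|_2^2\|f_K\|_2^2,
\end{equation}
the second bound holding whenever $u=S(t)f_K$ on $K$.

\medskip
\noindent\textbf{Step 4: summation.}
The bounds \eqref{Gam} and \eqref{ab} are symmetric in $u$ and $v$, so we may assume $N=N_1$. Then $\|f_I\|_2^2\le N^{-1}$ for all $I\in\cI$. Summing the first bound in \eqref{ab} over the $N_2$ steps of $v$, and then over $I$, gives
\[
\sum_{I\in\cI}\int_\R\alpha_I^2\,dt\les1 .
\]

Next fix $K\in\cI$. The nonempty intervals $I^*$ are disjoint and have length at least $L$. Among the $I$ with $I^*$ nonempty, the $j$-th one on either side of $K$ therefore satisfies $\dist(K,I^*)\ge(j-2)L$. Hence
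\[
\sum_{I\in\cI}\sup_K\kappa_I^2\les L^{-1}\sum_{j=1}^{2N}j^{-1+2\gamma}\les L^{-1}N^{2\gamma}.
\]
By \eqref{ab} we have $\int_K\beta_I^2\,dt\les N^{-1}$, and there are at most $2N$ intervals $K$. It follows that
\[
\sum_{I\in\cI}\int_\R\kappa_I^2\beta_I^2\,dt\les L^{-1}N^{2\gamma}.
\]
Now \eqref{Gam} and Cauchy--Schwarz yield
\begin{equation}\label{far}
|Z_{\rm far}|\les L^{-\frac12}N^\gamma .
\end{equation}

Finally, $L=16/\theta$ and $N^\gamma=N^{1/40}\le\theta^{-1/4}$. Combining \eqref{split}, \eqref{near} and \eqref{far}, we obtain
\[
\Sigma^2\les\theta^{\frac12}\Sigma+\theta+\theta^{\frac14}.
\]
Therefore $\Sigma\les\theta^{1/8}$. This proves Proposition \ref{key}, and with it Theorems \ref{res} and \ref{main}. \qed

\appendix
\section{Transference to \texorpdfstring{$\V$}{V2}}

Nothing above depends on this appendix. We show that Lemma \ref{atoms} also gives a short proof of the transference theorem of \cite{BBC}. The randomization is taken from Candy \cite{Ca}, and the interpolation is in the spirit of \cite{CH}.

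\begin{theorem}\label{transf}
Let $\Omega_1,\Omega_2,\Omega_3\subset\R^3$. Suppose that
\begin{equation}\label{free}
\Big\|\prod_{j=1}^3S(t)f_j\Big\|_{L^p(\R^4)}\les\prod_{j=1}^3\|f_j\|_2
\qquad\text{whenever }\operatorname{supp}\hat f_j\subset\Omega_j,
\end{equation}
both for $p=4$ and for some $p=p_0\in(0,1)$. If $u_j\in\V$ has spatial Fourier support in $\Omega_j$, then
\[
\|u_1u_2u_3\|_{L^1(\R^4)}\les\prod_{j=1}^3\|u_j\|_{\V}.
\]
\end{theorem}

For transversal pieces of the paraboloid, \eqref{free} holds for all $p>\frac{14}{15}$ by \cite[Theorem 1.2]{Be1}; this is the free wave estimate that \cite[Theorem 1.2]{BBC} transfers. The modulation cutoff appearing there convolves the profile with an $L^1$ function, so it is bounded on $\V$. Thus Theorem \ref{transf} contains that result.

\begin{proof}
Let $u_j=\sum_I\1_IS(t)f_{j,I}$ be $N_j$-atoms, and let $\epsilon_{j,I}$ be independent random signs. Pointwise, $|u_j|\le(\sum_I|S(t)f_{j,I}|^2)^{1/2}$. Khinchin's inequality and \eqref{free} give
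\[
\|u_1u_2u_3\|_{L^{p_0}}^{p_0}
\les\mathbb E\,\Big\|\prod_jS(t)\sum_I\epsilon_{j,I}f_{j,I}\Big\|_{L^{p_0}}^{p_0}
\les\prod_j\mathbb E\,\Big\|\sum_I\epsilon_{j,I}f_{j,I}\Big\|_2^{p_0}\le1 .
\]
Summing \eqref{free} with $p=4$ over all triples of steps gives
\[
\|u_1u_2u_3\|_{L^4}^4\les\prod_j\sum_I\|f_{j,I}\|_2^4\le(N_1N_2N_3)^{-1}.
\]
Since $p_0<1<4$, H\"older's inequality gives $\|u_1u_2u_3\|_{L^1}\les(N_1N_2N_3)^{-\delta}$ for some $\delta>0$. The general case follows by summing the decompositions of Lemma \ref{atoms}.
\end{proof}

\end{document}
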